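\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Contractible varieties of log-Kodaira dimension 0]{Contractible affine varieties of logarithmic Kodaira dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $\mathscr{S}_0(n)$ be the family of smooth factorial complex affine $n$-folds with trivial units and logarithmic Kodaira dimension 0. The family $\mathscr{S}_0(2)$ has been classified, and it has no contractible member. We prove ({\it Theorem\,\ref{summary}}) that for every $n\ge 3$ the family $\mathscr{S}_0(n)$ contains contractible hypersurfaces, with arbitrarily many moduli. It follows that, from dimension three on, contractible affine varieties realize every value of the logarithmic Kodaira dimension. The defining polynomials disprove the Isotriviality Conjecture of Zaidenberg. We also construct $\Q$-acyclic affine threefolds with isolated quotient singularities whose projective models are of general type, whereas all such surfaces are rational.
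\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. Write $\mathscr{S}(n)$ for the family of smooth affine $n$-folds whose coordinate ring is a UFD with only constant units, and $\mathscr{S}_j(n)$ for the subfamily defined by $\bar{\kappa}=j$:
\[
\mathscr{S}(n)=\mathscr{S}_n(n)\cup\cdots\cup\mathscr{S}_0(n)\cup\mathscr{S}_{-\infty}(n)
\]
Every smooth contractible affine $n$-fold belongs to $\mathscr{S}(n)$, and for $n\ge 3$ it is diffeomorphic to $\R^{2n}$; see \cite{Fujita,Zaidenberg.95}. These are the members of $\mathscr{S}(n)$ which are hardest to tell from affine space.

The family $\mathscr{S}_0(2)$ is now understood. Gurjar and Miyanishi \cite{GM} listed two surfaces. Freudenburg, Kojima and Nagamine \cite{FKN} showed that there are infinitely many, and Pe{\l}ka and Ra\'zny \cite{PR} completed the classification. None of these surfaces is contractible, in agreement with a theorem of Fujita \cite{Fujita}: a smooth contractible surface can have $\bar{\kappa}=-\infty$, $1$ or $2$, but not $0$. Products and modifications of surfaces give all nonzero values in higher dimensions, and the value 0 is absent from the account in \cite[Remark 1.6]{Zaidenberg.95}.

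A second basic restriction in dimension two is due to Gurjar, Pradeep and Shastri \cite{GPS}: a $\Q$-acyclic surface with at most quotient singularities is rational.

Neither restriction survives in dimension three. Our results are these.
\begin{enumerate}
\item For each $n\ge 3$, $\mathscr{S}_0(n)$ contains families of arbitrarily large dimension of contractible hypersurfaces in $\A^{n+1}$, no two of which are stably isomorphic. \, ({\it Theorem\,\ref{summary}})
\item Zaidenberg's Isotriviality Conjecture \cite{Zaidenberg.05} fails in any number of variables greater than two. \, ({\it Section\,\ref{isotrivial}})
\item There are $\Q$-acyclic affine threefolds with isolated quotient singularities which are birational to projective threefolds of general type. \, ({\it Theorem\,\ref{general}})
\end{enumerate}
The conjecture in (2) says that, if the zero fiber of an irreducible polynomial is contractible, then its general fibers are isomorphic to one another. The simplest example for both (1) and (2) is the polynomial:
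\[
w+tw^6+(1+ty)^2+x^3
\]
All of its fibers are smooth with $\bar{\kappa}=0$, its zero fiber is contractible, and no two of its fibers are isomorphic.

Like the surfaces of \cite{FKN}, our examples are affine modifications in the sense of \cite{KZ}, and their moduli come from a choice of jet, as in \cite{PR}. We start from a contractible variety $W$ containing a copy of $\A^{n-1}$ whose complement has $\bar{\kappa}=0$. This complement carries a logarithmic pluricanonical form with a pole along $\A^{n-1}$, and the modification turns the pole into a zero without changing the homotopy type.

For $n=3$, the variety $W$ is a Koras--Russell threefold \cite{KR}. The modifications with zero jet also belong to that class, and they occur in Kaliman's list of contractible hypersurfaces \cite{Kaliman.93}; we know of no earlier computation of their Kodaira dimension. The other modifications admit no torus action, so they lie outside both classes. Our exponents are Sylvester's numbers, a familiar source of Calabi--Yau hypersurfaces; see for example \cite{ETW}.

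We do not classify all contractible members of $\mathscr{S}_0(n)$. Also, the threefolds in (3) are singular, so they do not decide whether every smooth contractible threefold is rational; see \cite{LR} for that question.

\section{Preliminaries}

\subsection{Notation} Topological terms refer to the Euclidean topology. For a ring $\Lambda$, a space is {\bf $\Lambda$-acyclic} if its reduced homology with coefficients in $\Lambda$ vanishes. The group of $r$th roots of unity is $\mu_r$. If a finite group $G$ acts on an affine variety $X$ and $|G|$ is invertible in $\Lambda$, then the transfer gives:
\begin{equation}\label{transfer}
\tilde H_*(X/G;\Lambda )\cong\tilde H_*(X;\Lambda )^G
\end{equation}

\subsection{Logarithmic Forms} Let $L$ be a function field over $\C$. A {\bf divisor of $L$} is a prime divisor on a smooth model of $L$, identified with its valuation. For a divisor $E$ of $L$ and a nonzero rational $k$-canonical form $\theta$, set:
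\[
a(E,\theta )=1+\ord_E(\theta )/k
\]
Call $\theta$ {\bf logarithmic} if $a(E,\theta )\ge 0$ for all $E$, and call $E$ a {\bf log place} of $\theta$ if $a(E,\theta )=0$. We use the following standard facts; see \cite[Corollary 2.31 and the proof of Proposition 5.20]{KM}.

\begin{proposition}\label{log}
\begin{itemize}
\item [{\bf (a)}] Let $V$ be a smooth projective variety and $D$ an SNC-divisor on $V$. Every nonzero section of $k(K_V+D)$ is logarithmic. If $D$ is smooth, its log places are among the components of $D$.
\item [{\bf (b)}] Let $L'/L$ be a finite extension, and let $E'$ be a divisor of $L'$ lying over $E$ with ramification index $e$. Then $a(E',\theta )=e\cdot a(E,\theta )$. In particular, $\theta$ is logarithmic for $L$ if and only if it is logarithmic for $L'$.
\end{itemize}
\end{proposition}

By part (a), the logarithmic plurigenus $\bar P_k(X)$ of a smooth variety $X$ is the dimension of the space of $k$-canonical forms which are regular on $X$ and logarithmic. We will often use the following remark. If $\theta$ and $h\theta$ are logarithmic, where $h\in L$, then $\ord_Eh\ge 0$ at every log place $E$ of $\theta$.

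\subsection{Kaliman's Criterion} The next lemma is a simple case of the results of Kaliman and Zaidenberg on the topology of affine modifications \cite{Kaliman.94,KZ}.

\begin{lemma}\label{topology} Let $\varphi :X'\to X$ be a morphism of smooth varieties, and let $t$ be a regular function on $X$. Assume that the zero schemes $E$ of $t$ and $E'$ of $t\circ\varphi$ are smooth contractible divisors, and that $\varphi$ maps $X'\setminus E'$ isomorphically onto $U=X\setminus E$. If $X$ is contractible, then so is $X'$.
\end{lemma}

\begin{proof} By the Thom isomorphism, $H_*(X,U;\Z )$ is a copy of $\Z$ in degree 2. It is generated by any small disc centered on $E$ on which $t$ is a coordinate. Moreover, $\pi_1(X)$ is the quotient of $\pi_1(U)$ by the normal closure of the boundary of such a disc. The same holds for $X'$, and $\varphi$ carries a disc of this kind in $X'$ to one in $X$. So $\varphi$ induces isomorphisms on $\pi_1$ and on homology. The lemma follows by the theorems of Hurewicz and Whitehead.
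\end{proof}

\section{Hypersurfaces defined by Sylvester's Sequence}

Fix $n\ge 3$. Let $a_1=2$, $a_2=3$, $a_3=7,\hdots$ be given by $a_{i+1}=a_1\cdots a_i+1$. These integers are pairwise coprime. Put
\[
q=a_1\cdots a_{n-1}\,\, ,\,\, N=q(q-1)\,\, ,\,\, e_i=q/a_i \quad (1\le i\le n-1)
\]
Then $e_1>\cdots >e_{n-1}\ge 2$ and $\gcd (e_1,\hdots ,e_{n-1})=1$. By induction, $\sum 1/a_i=1-1/q$, which gives:
\begin{equation}\label{Sylvester}
\sum (e_i-1)=q-n
\end{equation}
Here and in Section 4, sums and products run over $1\le i\le n-1$, and $dx$ stands for $dx_1\wedge\cdots\wedge dx_{n-1}$.

\subsection{An Invariant Degree Function} Given $f\in\C [w]$ of degree $q$ with simple roots, define:
\[
Y(f)=\left\{ f(w)+\sum x_i^{a_i}=0\right\}\subset\A^n
\]
This variety is smooth, and $\eta =dx/f'(w)$ is a nowhere vanishing regular form on it. Give $w$ weight 1 and $x_i$ weight $e_i$. Since $a_1=2$, each regular function $h$ on $Y(f)$ has a unique polynomial representative of degree at most one in $x_1$. Let $\delta (h)$ be the weighted degree of this representative.

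\begin{lemma}\label{fiber} Let $f,g\in\C [w]$ have degree $q$ and simple roots.
\begin{itemize}
\item [{\bf (a)}] The form $\eta$ is logarithmic. It has exactly one log place, and the valuation at this place is $-\delta$.
\item [{\bf (b)}] Every isomorphism $\varphi :Y(f)\to Y(g)$ has the form
\[
\varphi (w,x_1,\hdots ,x_{n-1})=(\alpha w+\beta ,\lambda_1x_1,\hdots ,\lambda_{n-1}x_{n-1})
\]
where, for some $\gamma\in\C^*$, we have $g(\alpha w+\beta )=\gamma f(w)$ and $\lambda_i^{a_i}=\gamma$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof} The substitution $x_i=\xi_i^{e_i}$ gives a finite cover of $Y(f)$ with equation $f(w)+\sum\xi_i^q=0$. Its closure in $\PP^n$ is smooth. It meets the hyperplane at infinity transversally in a Fermat hypersurface $D$, which is irreducible because $n\ge 3$. The pullback of $\eta$ is a constant multiple of:
\[
\prod\xi_i^{e_i-1}\cdot\frac{d\xi}{f'(w)}
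\]
By adjunction, the second factor has divisor $(q-n-1)D$. By (\ref{Sylvester}), the first has a pole of order $q-n$ along $D$. So the only pole of the product is a simple pole along $D$. By {\it Proposition\,\ref{log}}, $\eta$ is logarithmic, and its only log place is the one lying under $D$.

The leading form of the equation of $Y(f)$ is irreducible, and quadratic in $x_1$. It therefore cannot divide the leading form of a nonzero polynomial of degree at most one in $x_1$. Hence $\ord_Dh=-\delta (h)$ for every nonzero regular function $h$. Since $\delta (w)=1$, this valuation is normalized. Part (a) follows.

For part (b), the form attached to $Y(g)$ pulls back to a logarithmic form $h\eta$ with $h$ regular. Then $\delta (h)\le 0$, so $h$ is constant. By part (a), $\varphi^*$ preserves $\delta$. Since the weights are distinct, we obtain
\[
\varphi^*w=\alpha w+\beta\,\, ,\,\, \varphi^*x_i=\lambda_ix_i+r_i
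\]
where $r_i\in\C [x_{i+1},\hdots ,x_{n-1},w]$ has weighted degree at most $e_i$. We have $\lambda_1\ne 0$, since otherwise $\varphi$ would be invariant under $x_1\mapsto -x_1$. Comparing weighted degrees gives a polynomial identity
\[
g(\alpha w+\beta )+\sum (\lambda_ix_i+r_i)^{a_i}=\gamma\left( f(w)+\sum x_i^{a_i}\right)
\]
with $\gamma$ constant, and $\gamma =\lambda_1^2\ne 0$. If $r_1=\cdots =r_{i-1}=0$, then $x_i$ occurs in only one summand on the left. The coefficients of $x_i^{a_i}$ and $x_i^{a_i-1}$ then give $\lambda_i^{a_i}=\gamma$ and $r_i=0$. By induction this holds for all $i$, and what remains is $g(\alpha w+\beta )=\gamma f(w)$.
\end{proof}

\subsection{Logarithmic Plurigenera} Define:
\[
F=w+tw^q+\sum x_i^{a_i}\in\C [w,t,x_1,\hdots ,x_{n-1}]
\]
For $c\in\C$, let $W_c\subset\A^{n+1}$ be the fiber $F=c$, and let $U_c\subset W_c$ be the open set $t\ne 0$. The derivatives $F_t=w^q$ and $F_w=1+qtw^{q-1}$ have no common zero. So the irreducible hypersurface $W_c$ is smooth, and $\omega =dx\wedge dt/F_w$ is a nowhere vanishing regular form on it.

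\begin{theorem}\label{Kodaira} Let $c\in\C$.
\begin{itemize}
\item [{\bf (a)}] The $q$-canonical form $\theta =t^{1-q}\omega^q$ on $U_c$ is logarithmic.
\item [{\bf (b)}] $\bar P_k(U_c)=1$ if $q$ divides $k$, and $\bar P_k(U_c)=0$ otherwise.
\end{itemize}
\end{theorem}

\begin{proof} Put $G=z^q+\sum x_i^{a_i}$. The substitution $t=s^{-q}$, $w=sz$ defines an \'etale cover
\[
\tilde U=\{ sz+G=c\, ,\, s\ne 0\}\longrightarrow U_c
\]
on which $\zeta\in\mu_q$ acts by $(s,z)\mapsto (\zeta^{-1}s,\zeta z)$. Since $s=(c-G)/z$, the function field of $\tilde U$ is $\C (z,x_1,\hdots ,x_{n-1})$. Consider the following nowhere vanishing regular form on $\tilde U$:
\begin{equation}\label{sigma}
\sigma =\frac{dx}{s+qz^{q-1}}\wedge\frac{ds}{s}=\frac{dx\wedge dz}{G-c}
\end{equation}
We have $F_w=(s+qz^{q-1})/s$ and $dt=-qs^{-q-1}ds$, so $s^{q-1}\omega =-q\sigma$. Thus $\theta$ pulls back to a constant multiple of $\sigma^q$.

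Now substitute $x_i=\xi_i^{e_i}$. Up to a constant, $\sigma$ becomes the rational form
\[
\frac{\prod\xi_i^{e_i-1}\, d\xi\wedge dz}{z^q+\sum\xi_i^q-c}
\]
on $\PP^n$. It has a simple pole along the hypersurface $H_0$ defined by the denominator. By (\ref{Sylvester}), its order along the hyperplane at infinity $H_{\infty}$ is $-(n+1)-(q-n)+q=-1$. There are no other poles.

If $c\ne 0$, then $H_0+H_{\infty}$ is an SNC-divisor. If $c=0$, its reduced preimage in the blow-up of the origin is an SNC-divisor, and the order of $\sigma$ along the exceptional divisor is $(n-1)+(q-n)-q=-1$. In both cases $\sigma$ is logarithmic by {\it Proposition\,\ref{log}}, which gives part (a).

For part (b), take a nonzero regular logarithmic $k$-canonical form on $U_c$, and write its pullback as $h\sigma^k$, with $h$ regular on $\tilde U$. Then $h$ has no pole at any log place of $\sigma$.

The general fiber of $s:\tilde U\to\C^*$ is $Y(z^q+sz-c)$. As $s$ varies, the divisors $D$ in the proof of {\it Lemma\,\ref{fiber}} sweep out a divisor of the field $\C (z,\xi_1,\hdots ,\xi_{n-1})$. The first expression in (\ref{sigma}) is $\eta\wedge ds/s$, so this divisor is a log place of $\sigma$. Hence $\delta (h)\le 0$ on the general fiber, and $h$ is constant there. Since $s$ is surjective with irreducible general fiber, $h\in\C [s,s^{-1}]$.

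The function $s$ has a zero along the log place $H_0$ and a pole along the log place $H_{\infty}$. Therefore $h$ is constant. Finally, $\zeta\in\mu_q$ multiplies $\sigma$ by $\zeta$, so $\sigma^k$ descends to $U_c$ exactly when $q$ divides $k$.
\end{proof}

\section{The Varieties $X(m,p,c)$}

\subsection{Definition} Let $m\ge 1$, let $p\in\C [t]$ have degree less than $m$, and let $c\in\C$. Substituting $x_1=p(t)+t^my$ in $F$ gives the polynomial:
\[
F_{m,p}=w+tw^q+(p(t)+t^my)^2+x_2^{a_2}+\cdots +x_{n-1}^{a_{n-1}}
\]
Let $X=X(m,p,c)\subset\A^{n+1}$ be the fiber $F_{m,p}=c$. It is the affine modification of $W_c$ with coordinate ring $\C [W_c][(x_1-p(t))/t^m]$.

The morphism $X\to W_c$ identifies the open set $t\ne 0$ with $U_c$. Along $t=0$ we have $\partial F_{m,p}/\partial w=1$. So $X$ is smooth, and the zero scheme $E$ of $t$ in $X$ is isomorphic to $\A^{n-1}$. The zero scheme of $t$ in $W_c$ is also isomorphic to $\A^{n-1}$.

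\begin{theorem}\label{zero} The variety $X=X(m,p,c)$ has trivial units and $\bar{\kappa}(X)=0$. Its regular logarithmic $q$-canonical forms are the constant multiples of $\theta$, and:
\[
{\rm div}_X(\theta )=(q(m-1)+1)E
\]
\end{theorem}

\begin{proof} The form $\omega_X=dy\wedge dx_2\wedge\cdots\wedge dx_{n-1}\wedge dt/F_w$ is regular and nowhere vanishing on $X$, and $\omega =t^m\omega_X$. Therefore $\theta =t^{q(m-1)+1}\omega_X^q$ is regular on $X$, with the stated divisor. Since $U_c$ is open in $X$, {\it Theorem\,\ref{Kodaira}} gives $\bar P_k(X)=\bar P_k(U_c)$ for all $k$. Hence $\bar{\kappa}(X)=0$.

The general fiber of $t:X\to\A^1$ is $Y(tw^q+w-c)$. On this fiber $\delta$ is a non-negative degree function, so a unit has degree 0 and is constant. A unit of $X$ is therefore a rational function of $t$. Since $t$ is surjective, it is constant.
\end{proof}

\subsection{Contractibility} Let $\C^*$ act on $\A^{n+1}$ by:
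\begin{equation}\label{action}
\lambda\cdot (w,t,x_1,\hdots ,x_{n-1})=(\lambda^qw,\lambda^{-N}t,\lambda^{e_1}x_1,\hdots ,\lambda^{e_{n-1}}x_{n-1})
\end{equation}
This multiplies $F$ by $\lambda^q$. So $\lambda$ maps $U_c$ onto $U_{\lambda^qc}$, and $\C^*$ acts on $W_0$.

\begin{theorem}\label{contractible} $X(m,p,0)$ is contractible.
\end{theorem}

\begin{proof} By {\it Lemma\,\ref{topology}}, it is enough to treat $W_0$. For the homology we use an argument of Russell; see \cite[5.2]{Zaidenberg.95}.

The subgroup $\mu_{a_i}\subset\C^*$ acts faithfully on $x_i$ and fixes the other coordinates. Since $F$ is monic and linear in $x_i^{a_i}$, we have $W_0/\mu_{a_i}\cong\A^n$. Because $\C^*$ is connected, $\mu_{a_i}$ acts trivially on homology. By (\ref{transfer}), $W_0$ is $\Z [1/a_i]$-acyclic. Applying this to $a_1=2$ and $a_2=3$ shows that $W_0$ is $\Z$-acyclic.

On the open set $w\ne 0$ of $W_0$ we can solve for $t$, so this set is isomorphic to $\C^*\times\A^{n-1}$. Its fundamental group maps onto $\pi_1(W_0)$. Thus $\pi_1(W_0)$ is cyclic, and it is trivial because $H_1(W_0;\Z )=0$. Hence $W_0$ is contractible.
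\end{proof}

\subsection{Isomorphisms}

\begin{theorem}\label{main} $X(m,p,c)\cong X(m',p',c')$ if and only if $m=m'$ and there exists $\lambda\in\C^*$ such that:
\[
c'=\lambda^qc \quad {\rm and}\quad p'(t)=\lambda^{q/2}p(\lambda^Nt)
\]
Every isomorphism is induced by such a $\lambda$ through the action {\rm (\ref{action})}.
\end{theorem}

\begin{proof} Let $\varphi :X(m,p,c)\to X(m',p',c')$ be an isomorphism. By {\it Theorem\,\ref{zero}}, $\varphi$ preserves the divisor of $\theta$. So $m=m'$ and $\varphi$ preserves $E$. Since units are trivial, $\varphi^*t\in\C^*t$. Restricting $\varphi$ to $U_c$ and composing with a suitable element of $\C^*$, we obtain an isomorphism $\psi :U_c\to U_{c''}$ with $\psi^*t=t$.

For general $t$, apply {\it Lemma\,\ref{fiber}(b)} to the induced isomorphism of fibers. We get:
\[
t(\alpha w+\beta )^q+\alpha w+\beta -c''=\gamma (tw^q+w-c)
\]
The coefficient of $w^{q-1}$ gives $\beta =0$, and then $\gamma =\alpha =\alpha^q$. So on this fiber $\psi$ is a diagonal map $(\alpha ,\lambda_1,\hdots ,\lambda_{n-1})$ with $\alpha^{q-1}=1$ and $\lambda_i^{a_i}=\alpha$.

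There are exactly $(q-1)q=N$ such maps. The subgroup $\mu_N\subset\C^*$ acts by maps of this kind, and it acts faithfully because $\gcd (e_1,\hdots ,e_{n-1})=1$. Hence $\psi$ agrees with an element of $\mu_N$ on each general fiber. One element occurs for infinitely many $t$, so it equals $\psi$. It follows that $\varphi\vert_{U_c}$ is the action of some $\lambda\in\C^*$, and $c'=\lambda^qc$.

It remains to see which $\lambda$ extend across $E$. Since $e_1=q/2$, the coordinate $(x_1-p'(t))/t^m$ of the target pulls back to:
\[
\lambda^{Nm}\left(\lambda^{q/2}y+\frac{\lambda^{q/2}p(t)-p'(\lambda^{-N}t)}{t^m}\right)
\]
The numerator is a polynomial in $t$ of degree less than $m$, and $\ord_Et=1$. So this function is regular exactly when the numerator is zero. In that case it is a nonzero constant multiple of $y$, and $\lambda$ extends to an isomorphism.
\end{proof}

In particular, the automorphism group of $X(m,p,c)$ is finite when $p\ne 0$.

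\begin{corollary}\label{stable} Assume that $p(0)=p'(0)=1$. If
\[
X(m,p,c)\times\A^r\cong X(m',p',c')\times\A^r
\]
for some $r\ge 0$, then $(m,p,c)=(m',p',c')$.
\end{corollary}

\begin{proof} By the theorem of Iitaka and Fujita \cite{IF}, the factor $\A^r$ can be cancelled when $\bar{\kappa}\ge 0$. So {\it Theorem\,\ref{main}} applies. Setting $t=0$ gives $\lambda^{q/2}=1$, and hence $\lambda^q=\lambda^N=1$.
\end{proof}

\subsection{The Isotriviality Conjecture}\label{isotrivial} If $p(0)=1$, then $F_{m,p}$ has a smooth contractible zero fiber, and no two of its fibers are isomorphic. This refutes the conjecture in $n+1\ge 4$ variables. In two variables it holds, by the theorem of Lin and Zaidenberg (see \cite{Zaidenberg.95}).

For three variables we use one of the polynomials of Kaliman and Makar-Limanov \cite[1.7]{Zaidenberg.95}. Let $f(z)$ be the Taylor polynomial of degree 10 of $\sqrt{1+z}$, and put:
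\[
u=f(z)+z^{11}x\,\, ,\,\, v=1+z^{11}y\,\, ,\,\, Q=(u^2-v^5-z)/z^{11}\in\C [x,y,z]
\]

\begin{proposition} The zero fiber of $Q$ is smooth and contractible, and each nonzero fiber is isomorphic to only finitely many others.
\end{proposition}

\begin{proof} Let $Z_c$ be the fiber $Q=c$. For $z=0$, the polynomial $Q$ equals $2x-5y$ plus a constant. So the zero scheme of $z$ in $Z_c$ is a line. Its complement in $Z_0$ is the complement of the curve $u^2=v^5$ in the plane, which has the homotopy type of a knot complement. A disc transverse to the line is bounded by a meridian of the knot. As in {\it Lemma\,\ref{topology}}, it follows that the smooth surface $Z_0$ is contractible.

Let $S$ be the surface $U^2=V^5+T+T^{11}$. Its equation is nondegenerate for its Newton simplex, so the interior lattice points of the simplex give regular 2-forms on a smooth projective model \cite{Khovanskii}. The points $(1,1,1)$, $(1,2,1)$ and $(1,1,2)$ are interior, and the corresponding forms have ratios $1:V:T$. Thus the model is of general type, and the field $\C (S)$ has only finitely many $\C$-automorphisms.

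For $c=\lambda^{100}\ne 0$, the substitution $(U,V,T)=(\lambda^5u,\lambda^2v,\lambda^{10}z)$ identifies $\C [Z_c]$ with a subring $R_{\lambda}$ of $\C (S)$ with fraction field $\C (S)$. In this ring $T$ is not a unit, and $V\equiv\lambda^2$ modulo $T$. So the subring $R_{\lambda}$ determines $c$. Isomorphic fibers give subrings in the same orbit of a finite group, and the result follows.
\end{proof}

\section{$\Q$-Acyclic Threefolds of General Type}

The same two tools, the transfer and {\it Proposition\,\ref{log}}, show that the rationality theorem of \cite{GPS} does not extend to threefolds. The use of three involutions below is modeled on a threefold of Ein and Lazarsfeld \cite{EL}.

Fix $r\ge 4$, and read indices modulo 3. Let $b_i=t_i-t_{i+1}^r\in\C [t_1,t_2,t_3]$, and define:
\[
V=\{ x_1^2=b_1\, ,\, x_2^2=b_2\, ,\, x_3^2=b_3\}\subset\A^6
\]
Let $\iota_i$ be the involution which changes the sign of $x_i$, and let $M=V/\langle\iota_1\iota_2\iota_3\rangle$.

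\begin{theorem}\label{general} $M$ is a normal affine threefold with the following properties.
\begin{itemize}
\item [{\bf (a)}] Its singular locus consists of $r^3$ points, each of type $\C^3/\{\pm 1\}$.
\item [{\bf (b)}] It is $\Z [1/2]$-acyclic.
\item [{\bf (c)}] Its smooth projective models are of general type.
\end{itemize}
\end{theorem}

\begin{proof} Let $D_i$ be the closure of $b_i=0$ in $P=(\PP^1)^3$. It is the locus where the $i$th coordinate is the image of the next one under $t\mapsto t^r$. So the $D_i$ are smooth and pairwise transverse. They have $r^3$ common points in $\A^3$, given by $t_1^{r^3}=t_1$. At these points the Jacobian determinant of $(b_1,b_2,b_3)$, which is $1-r^3(t_1t_2t_3)^{r-1}$, equals $1$ or $1-r^3$. The only other common point is $(\infty ,\infty ,\infty )$, and the symmetry $t_i\mapsto 1/t_i$ takes it to the origin. Thus $D=D_1+D_2+D_3$ is an SNC-divisor.

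It follows that $V$ is smooth. It is irreducible, since the $b_i$ are distinct primes. The fixed points of $\iota_1\iota_2\iota_3$ are the $r^3$ points where $x_1=x_2=x_3=0$, and there the $x_i$ are local coordinates. This gives part (a).

The polynomials $b_1,b_2,t_3$ form a system of coordinates on $\A^3$. So $V/\langle\iota_3\rangle$ is the affine space with coordinates $x_1,x_2,t_3$. By (\ref{transfer}), $\iota_3$ has no nonzero invariants in $\tilde H_*(V;\Z [1/2])$, and hence acts as $-1$. By symmetry, so do $\iota_1$ and $\iota_2$. Their product $\iota_1\iota_2\iota_3$ then acts as $-1$, and part (b) follows from (\ref{transfer}).

For part (c), the divisor $2K_P+D$ has degree $r-3$ on each factor, so it is very ample. Let $\rho$ be a nonzero section, viewed as a rational 2-canonical form. Then $a(D_i,\rho )\ge 1/2$, and $a(E,\rho )\ge 1$ for every other prime divisor $E$ on $P$. If $E$ is exceptional over $P$, let $A_E\ge 2$ be its log discrepancy. Since $D$ is an SNC-divisor, $\ord_ED\le A_E$. Therefore:
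\[
a(E,\rho )\ge A_E-\tfrac12\ord_ED\ge\tfrac12A_E\ge 1
\]
The extension $\C (M)=\C (P)(\sqrt{b_1b_2},\sqrt{b_1b_3})$ has ramification index 2 over each $D_i$. By {\it Proposition\,\ref{log}(b)}, $a(E',\rho )\ge 1$ for every divisor $E'$ of $\C (M)$. So $\rho$ is regular on every smooth projective model of $M$. The ratios of these forms generate $\C (P)$, so the bicanonical map of the model is generically finite.
\end{proof}

\section{Contractible Varieties in $\mathscr{S}_0(n)$}

We first recall how positive values of $\bar{\kappa}$ arise from Kaliman's modification \cite{Kaliman.94}. Let $X$ be a smooth contractible affine variety of dimension $n\ge 2$ with $\bar{\kappa}(X)\ge 0$, and let $B\subset\A^1$ consist of one or two points. Blow up $X\times\A^1$ at one point in each fiber over $B$, and remove the proper transforms of these fibers. The result $X'$ is smooth and affine, and it is contractible by {\it Lemma\,\ref{topology}}.

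A regular logarithmic $k$-canonical form on $X\times (\A^1\setminus B)$ has order at least $kn-k$ along each exceptional divisor, so it is regular on $X'$. Hence:
\[
\bar{\kappa}(X')=\bar{\kappa}(X\times (\A^1\setminus B))=\bar{\kappa}(X)+|B|-1
\]
Starting from contractible surfaces with $\bar{\kappa}=1$ and $\bar{\kappa}=2$, we reach every value from 1 to $n$ in dimension $n$. Affine space gives the value $-\infty$. Combining this with {\it Theorem\,\ref{zero}}, {\it Theorem\,\ref{contractible}} and {\it Corollary\,\ref{stable}} yields our main theorem.

\begin{theorem}\label{summary} Let $n\ge 3$.
\begin{itemize}
\item [{\bf (a)}] Each hypersurface $X(m,p,0)\subset\A^{n+1}$ is a contractible member of $\mathscr{S}_0(n)$.
\item [{\bf (b)}] Those with $p(0)=1$ are pairwise non-isomorphic, even after multiplication by an affine space. For each $m\ge 1$ they form a family of dimension $m-1$.
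\item [{\bf (c)}] For each $j\in\{ -\infty ,0,1,\hdots ,n\}$ there is a smooth contractible affine $n$-fold with $\bar{\kappa}=j$.
\end{itemize}
\end{theorem}

\noindent {\bf Question.} The threefolds constructed here satisfy $\bar P_k=1$ when $6$ divides $k$, and $\bar P_k=0$ otherwise. Does every contractible member of $\mathscr{S}_0(3)$ have these plurigenera?

\end{document}
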